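\documentclass[11pt]{article}

\usepackage{geometry}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{proof}{\noindent{\bf Proof:~~}}{\hspace*{\fill}$\Box$\medskip}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\rnd}[1]{\langle #1\rangle}

\begin{document}

\title{Impossibilities for Combinatorial Cost Sharing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A combinatorial cost sharing mechanism decides which public goods to build, who may use them, and how the cost is split among the $n$ players. For a single good, the Shapley value mechanism is groupstrategyproof, budget balanced, and approximates the social cost within a factor of $\mathcal H_n$. Dobzinski and Ovadia asked which of these guarantees survive when there are many goods. So far, the only general lower bound was the $\Omega(\log n)$ bound for a single good.

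We prove two polynomial lower bounds. Both hold when every good costs $1$ and all valuations are unit demand. Our main result is that no deterministic, strategyproof and budget balanced mechanism has an approximation ratio better than $\sqrt n$. Our second result is that a mechanism in which no two players can both profit from a joint misreport cannot have a ratio better than $n$, whatever its revenue. This bound is tight, and it also applies to distributions over such mechanisms. In contrast, a ratio of $\mathcal H_n$ is known to be possible for strategyproof mechanisms that merely cover the cost.
\end{abstract}

\section{Introduction}

A town considers building several public facilities. Its residents have private preferences over them, and the users have to bear the cost. We would like a mechanism that elicits the preferences truthfully, collects exactly the cost of what it builds, and makes a nearly efficient decision.

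When only one facility is under consideration, such mechanisms are well understood. In this paper we show that they do not exist in general. The obstacle appears in a very simple setting: all facilities cost the same, each can serve any number of residents, and each resident needs only one of them.

\subsection*{Simple and Combinatorial Cost Sharing}

Strategyproofness and budget balance are incompatible with full efficiency \cite{GL79}. Following Roughgarden and Sundararajan \cite{RS09}, one therefore tries to approximate the \emph{social cost}, which is the cost of the service plus the value that the players do not obtain. In \emph{simple} cost sharing each player is either served or not. If the cost function is submodular, the Shapley value mechanism of Moulin and Shenker \cite{MS01} is groupstrategyproof and budget balanced, and its ratio is $\mathcal H_n=\sum_{i=1}^n\frac 1i$ \cite{RS09}. A ratio of $\Omega(\log n)$ is unavoidable even for a single excludable public good \cite{DMRS18}.

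Dobzinski and Ovadia \cite{DO17} introduced \emph{combinatorial} cost sharing, in which the players have valuations over bundles of goods. They analyzed two mechanisms that apply to all monotone valuations and all submodular cost functions:
\begin{itemize}
\item The \emph{Potential Mechanism} is strategyproof, covers the cost, and has ratio $\mathcal H_n$. However, it may overcharge by a factor of $\Omega(n)$, and it is vulnerable to collusion.
\item The \emph{Sequential Mechanism} of Moulin \cite{Mou99} lets the players buy one after another at marginal cost. It is budget balanced and weakly groupstrategyproof, but its ratio is $n$.
\end{itemize}
Birmpas, Markakis and Sch\"afer \cite{BMS19} obtained budget balance, weak groupstrategyproofness and a ratio of $\mathcal H_n$ together, when the valuations and the costs of the individual goods are symmetric and submodular.

Dobzinski and Ovadia asked whether there are good mechanisms for submodular costs and submodular valuations, whether groupstrategyproof mechanisms can improve on the ratio $n$, and how to prove impossibilities that use the combinatorial structure. To our knowledge, the bound of \cite{DMRS18} has remained the only general lower bound. In particular, a deterministic mechanism with all the guarantees of the Shapley value mechanism had not been ruled out.

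\subsection*{The Main Result}

In the \emph{unit cost problem}, the cost of an allocation is the number of goods that are built. We consider it with unit demand valuations, so both the cost function and the valuations are submodular. As usual, all mechanisms are individually rational and make no positive transfers.

\vspace{0.1in}\noindent\textbf{Theorem: }For every $n\ge2$ and $\varepsilon>0$ there is a number of goods for which every deterministic, strategyproof and budget balanced mechanism for the unit cost problem has an approximation ratio of at least $(1-\varepsilon)\sqrt n$.

\vspace{0.1in}\noindent We make no further assumption on the mechanism. It need not be VCG-based, anonymous, non-bossy or computationally efficient. The theorem gives an exponential gap between simple and combinatorial cost sharing, and also between covering the cost and balancing the budget.

The difficulty is that a budget balanced mechanism has a lot of freedom. No feasibility constraint ties the bundle of one player to that of another. The mechanism may hand the surplus it collects from some players to others as a discount, and it may spend a surplus on goods that nobody wants. We do not try to characterize such mechanisms.

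Instead, we consider profiles in which all values are below $1/\sqrt n$. If the mechanism builds anything in such a profile, then it builds fewer than $\sqrt n$ goods, and more than $\sqrt n$ players use the same good. An extremal argument gives a profile in which, moreover, every served player pays essentially his entire value. We then give each of these users a copy of the shared good that he alone likes slightly more, in a way that does not change any of their prices. Each of them must now gain. The mechanism cannot afford all the copies, so one of them gains by paying less. Nobody can pay more, and the budget cannot be balanced.

To leave the prices unchanged we use the dual Ramsey theorem of Graham and Rothschild \cite{GR71}. Passing to a regular subinstance in this way is an old idea in lower bounds \cite{Yao81}. In mechanism design, a huge number of parallel tasks plays a related role in the proof of the Nisan--Ronen conjecture by Christodoulou, Koutsoupias and Kov\'acs \cite{CKK23}.

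\subsection*{Groupstrategyproof Mechanisms}

Our second result determines the power of weakly groupstrategyproof mechanisms exactly. Call a mechanism \emph{pairwise strategyproof} if no set of one or two players has a misreport that strictly benefits all of its members. Side payments are not allowed, so this is a mild requirement.

\vspace{0.1in}\noindent\textbf{Theorem: }For every $n\ge2$ and $\varepsilon>0$ there is a number of goods for which every distribution over pairwise strategyproof mechanisms for the unit cost problem has an approximation ratio of at least $(1-\varepsilon)n$. This holds even if the mechanisms may overcharge or run a deficit.

\vspace{0.1in}\noindent Thus the Sequential Mechanism is optimal among weakly groupstrategyproof mechanisms. The bound covers acyclic mechanisms \cite{MRS09} and obviously strategyproof mechanisms \cite{Li17}, which are weakly groupstrategyproof. It also shows that the mechanism of \cite{BMS19} has no extension to general submodular valuations with comparable guarantees.

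The proof first constructs a random two-player instance in which the players almost never end up with the one good that both of them like. It then lets every pair of players play an independent copy of this instance. It does not use Ramsey theory.

The closest earlier result that we know is due to Moulin \cite{Mou99}. For multi-unit demands and decreasing marginal costs, he essentially characterizes the sequential mechanisms using budget balance and the strong form of groupstrategyproofness. Schoppmann \cite{Sch08} studies coalitions of size two in simple cost sharing. In auctions with unit demand bidders, obvious strategyproofness forces a linear ratio on deterministic mechanisms \cite{Ron24}, but weak groupstrategyproofness is compatible with full efficiency (see \cite[Appendix C]{RS25}).

\subsection*{Open Questions}

\paragraph{The Optimal Ratio.} Our main result is not known to be tight. The best ratio of a deterministic, strategyproof and budget balanced mechanism is between $\sqrt n$ and $n$.

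\paragraph{Approximate Budget Balance.} The proof of the main result uses the fact that the total payment is an integer, and it applies only to deterministic mechanisms. Can a deterministic strategyproof mechanism overcharge by only a polylogarithmic factor and have a polylogarithmic ratio?

\paragraph{The Number of Goods.} The main result needs a Ramsey-size number of goods, and the second result needs $(n/\varepsilon)^{O(n^2)}$ goods. Many goods are necessary, because running the Shapley value mechanism on the bundle of all $m$ goods gives a ratio of $O(m\log n)$. What happens when $m$ is polynomial in $n$?

\paragraph{Other Valuations.} Both proofs use goods that are substitutes. They do not apply to additive or supermodular valuations.

\section{Preliminaries}

There is a set $N$ of $n\ge2$ players and a set $M$ of $m$ goods. An allocation $\vec S$ gives each player $i$ a bundle $S_i\subseteq M$, and bundles may intersect. A good is \emph{built} if it belongs to some bundle. Throughout the paper the cost is
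\[
C(\vec S)=\Big|\bigcup_{i\in N}S_i\Big| .
\]
In the formulation of \cite{DO17}, where every player has his own copy of each good, $C$ is a coverage function. Hence it is monotone and submodular.

All valuations are \emph{unit demand}: player $i$ has a value $v_i(g)\ge0$ for each good, $v_i(S)=\max_{g\in S}v_i(g)$, and $v_i(\emptyset)=0$. A lower bound for this domain applies to every larger domain. Fix an order on $M$. The \emph{best good} of a player with a nonempty bundle is the first good in his bundle that has maximal reported value. A player is \emph{served} if his bundle has positive value.

A mechanism maps each profile of valuations to an allocation and payments $p_i$. The utility of player $i$ is $v_i(S_i)-p_i$. We always assume \emph{individual rationality} (IR), $p_i\le v_i(S_i)$, and \emph{no positive transfers} (NPT), $p_i\ge0$. In particular, a player who is not served pays nothing.

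\paragraph{Incentive Compatibility.} A nonempty set of players has a \emph{profitable deviation} if in some profile its members can change their reports so that the true utility of each of them strictly increases. A mechanism is \emph{strategyproof} if no single player has a profitable deviation. It is \emph{pairwise strategyproof} if no set of at most two players has one, and \emph{weakly groupstrategyproof} if no set has one. Groupstrategyproof mechanisms are in particular weakly groupstrategyproof.

\paragraph{Budget Balance.} A mechanism is \emph{budget balanced} if $\sum_ip_i=C(\vec S)$ in every profile.

\paragraph{Economic Efficiency.} The social cost of an allocation is
\[
\pi(\vec S)=C(\vec S)+\sum_{i\in N}\left[v_i(M)-v_i(S_i)\right],
\]
and $\pi(OPT)$ denotes its minimum. A mechanism has approximation ratio $\rho$ if its social cost is at most $\rho\cdot\pi(OPT)$ in every profile. For a distribution over mechanisms we use the expected social cost.

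\section{Markets and their Prices}\label{sec:markets}

In a strategyproof mechanism, the price that a player faces for a good depends only on the reports of the others. This dependence can be arbitrary. In this section we find a family of profiles in which the price depends on very little.

Let $\gamma>0$ be such that $1/\gamma$ is an integer. Let $V$ be a set of multiples of $\gamma$ in $[0,1)$ that contains $0$. A \emph{column} is a vector $c\in V^N$. We think of it as the values of the $n$ players for one good. Let $\supp(c)=\{i:c_i>0\}$, and let $c^{-i}$ be the column obtained from $c$ by setting coordinate $i$ to $0$.

\begin{definition}[market]
A \emph{market} is a nonempty set $D$ of columns such that $c^{-i}\in D$ for every $c\in D$ and $i\in N$. We write $D^{-i}=\{c\in D:c_i=0\}$.
\end{definition}

\begin{proposition}\label{prop:prices}
There is $m=m(n,\gamma,V)$ such that the following holds for every deterministic strategyproof mechanism for $m$ goods. There is a profile $v^D$ for every market $D$, and there are functions $P_1,\ldots,P_n$ with values in $\{0,\gamma,2\gamma,\ldots,1\}$, such that in the profile $v^D$:
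\begin{enumerate}
\item\label{it:columns} The set of columns of the goods is exactly $D$.
\item\label{it:utility} For every $c\in D$ with $c_i>0$, the utility of player $i$ is at least $c_i-P_i(c^{-i},D^{-i})-\gamma$.
\item\label{it:payment} If player $i$ is served and his best good has column $c$, then $p_i\ge P_i(c^{-i},D^{-i})$.
\end{enumerate}
\end{proposition}

The point is that adding or deleting columns with $c_i>0$ does not affect the prices of player $i$, although it may change the reports of many other players.

Partitions below have nonempty parts. A \emph{coarsening} of a partition is obtained by merging parts.

\begin{theorem}[Graham and Rothschild \cite{GR71}]\label{thm:GR}
For all positive integers $k\le\ell$ and $r$ there is $m$ with the following property. For every $r$-coloring of the partitions of an $m$-element set into $k$ parts, there is a partition into $\ell$ parts all of whose coarsenings into $k$ parts have the same color.
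\end{theorem}

We use the following standard consequence, which is derived in Appendix \ref{app:GR}.

\begin{claim}\label{claim:GR}
For all $\ell$ and $r$ there is $m$ with the following property. For every $r$-coloring of the partitions of an $m$-element set into at most $\ell$ parts, there is a partition into $\ell$ parts such that the color of each of its coarsenings depends only on the number of parts.
\end{claim}

\begin{proof}(of Proposition \ref{prop:prices})
Let $\ell=|V|^n$. We always list the parts of a partition of $M$ in increasing order of their first goods.

Consider a partition $(Y_1,\ldots,Y_k)$ with $k\le\ell$. A \emph{query} consists of a player $i$, columns $d^1,\ldots,d^k$ (not necessarily distinct) whose $i$'th coordinate is $0$, and an index $j\le k$. Let each player $h\ne i$ report the value $d^{j'}_h$ for all goods of $Y_{j'}$, for $j'=1,\ldots,k$. The \emph{price} of the query is the smallest payment of player $i$, over all his reports with values in $V$ for which his bundle intersects $Y_j$. The price is $\infty$ if there is no such report. The \emph{answer} to the query is the minimum of the price and $1$, rounded down to a multiple of $\gamma$.

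Color each partition by the table of answers to all queries. The number of colors is bounded independently of $m$. By Claim \ref{claim:GR}, for a suitable $m$ there is a partition $(X_1,\ldots,X_\ell)$ such that every query has the same answer in all coarsenings with the same number of parts.

List all columns as $c^1,\ldots,c^\ell$ so that columns with the same support are consecutive and the sizes of the supports are nondecreasing. In particular $c^1=0$. In the profile $v^D$, the goods of $X_t$ have column $c^t$ if $c^t\in D$, and have column $0$ otherwise. This gives item \ref{it:columns}.

Fix $c=c^t\in D$ with $c_i>0$. Form a coarsening as follows. One part is $X_t$, and we label it by $c^{-i}$. For each $d\in D^{-i}$ there is one more part, labeled by $d$. It consists of all goods outside $X_t$ whose column $c'$ satisfies $(c')^{-i}=d$. These labels and the index of the part $X_t$ form a query in which the other players report as in $v^D$.

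We claim that this query is determined by $i$, $c^{-i}$ and $D^{-i}$. If $d=c^u\in D^{-i}$, then the first block in the part labeled $d$ is $X_u$. Indeed, this is clear for $d=0$, and any other column $c'$ with $(c')^{-i}=d$ has a larger support than $d$. Hence these parts are ordered as the columns of $D^{-i}$ are ordered in our list. No column of $D^{-i}$ has the same support as $c$. Therefore the position of $X_t$ among them is determined by $\supp(c)=\supp(c^{-i})\cup\{i\}$. This proves the claim, and we may denote the answer by $P_i(c^{-i},D^{-i})$.

Item \ref{it:payment} holds since the answer is at most the price. If the answer is less than $1$, then player $i$ has a report that gets him a good of $X_t$ for less than the answer plus $\gamma$, so item \ref{it:utility} follows from strategyproofness. If the answer is $1$, then item \ref{it:utility} follows from IR, because $c_i<1$.
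\end{proof}

\section{The Main Result: Budget Balanced Mechanisms}

\begin{theorem}\label{thm:main}
For every $n\ge2$ and $\varepsilon>0$ there is $m$ such that every deterministic, strategyproof and budget balanced mechanism for the unit cost problem with $m$ goods and unit demand valuations has an approximation ratio of at least $(1-\varepsilon)\sqrt n$.
\end{theorem}

Choose rational numbers $a,\lambda>0$ such that
\[
a+n\lambda<\frac1{\sqrt n}\qquad\text{and}\qquad\frac{na}{1+n^2\lambda}\ge(1-\varepsilon)\sqrt n .
\]
Let $\kappa_j=a+(n-j)\lambda$ for $0\le j\le n$. Thus $a=\kappa_n<\cdots<\kappa_0<1/\sqrt n$. Let
\[
R=\left\lceil\frac{2(n^2+n)}\lambda\right\rceil,\qquad\Lambda=n^2(R+1)+1,\qquad J_t=2n\gamma\,(3\Lambda)^t\quad(0\le t\le2^n).
\]
Here $\gamma>0$ is chosen so that $1$, $a$ and $\lambda$ are multiples of $\gamma$, and so small that $\Lambda J_t\le\lambda/8$ for all $t$. This is possible because $\Lambda$ does not depend on $\gamma$. Note that $2\gamma\le\lambda$ and $2\gamma R\le\Lambda J_0\le\frac18$.

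Let $V=\{0,\gamma,2\gamma,\ldots,\kappa_0\}$ and take $m$ from Proposition \ref{prop:prices}. Fix a mechanism as in the theorem, and let $v^D$ and $P_i$ be given by the proposition.

\subsection*{States and their Weights}

We work with markets in which each player $i$ has a set $T_i$ of possible partners. His value is at most $b_i$ for the goods that are liked by exactly these partners. Goods that are liked by fewer partners appear with all possible values, up to a cap.

\begin{definition}[state]
A \emph{state} consists of a set $D$ of columns and, for each player $i$, a set $T_i$ with $i\in T_i\subseteq N$ and a number $b_i\in V$ with $b_i\le\kappa_{|T_i|-1}$. We require:
\begin{enumerate}
\item For every $c\in D$ and $i\in\supp(c)$, one of the following holds:
\begin{enumerate}
\item[(a)] $\supp(c)=T_i$ and $c_i\le b_i$.
\item[(b)] $\supp(c)\subsetneq T_i$ and $c_i\le\kappa_{|\supp(c)|}$.
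\end{enumerate}
\item $D$ contains every \emph{background column}, that is, every column $c$ for which (b) holds for all $i\in\supp(c)$.
\end{enumerate}
\end{definition}

In every state $D$ is a market. Indeed, if $c\in D$ then all coordinates of $c$ are at most $\kappa_{|\supp(c)|-1}$, so $c^{-k}$ is a background column for every $k\in\supp(c)$.

The \emph{outcome} of a state is the outcome of the mechanism in the profile $v^D$. A state is \emph{active} if some good is built in its outcome. In particular, a state is active if some player has positive utility. The \emph{weight} of a state is
\[
\Psi=\sum_{i\in N}\Big[\,|T_i|+b_i+R\cdot\max\{0,\,b_i-\kappa_{|T_i|}\}\Big].
\]
The last term only serves to keep $b_i$ away from its upper bound. There are finitely many states. If some state is active, let $\Psi^*$ be the minimum weight of an active state.

The next lemma says that in an active state of nearly minimal weight, a served player $j$ pays nearly $b_j$ and cannot pay more.

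\begin{lemma}\label{lem:tight}
Let $0\le\theta\le\frac18$ and consider an active state of weight at most $\Psi^*+\theta$. If player $j$ is served and his best good has column $c$, then $\supp(c)=T_j$ and
\[
b_j-\theta-2\gamma\;\le\;p_j\;\le\;c_j\;\le\;b_j .
\]
\end{lemma}

We prove the lemma in Subsection \ref{sub:tight}. First we derive the theorem from it.

\medskip
\begin{proof}(of Theorem \ref{thm:main})
In the \emph{initial state}, $T_i=N$ and $b_i=a$ for all $i$, and $D$ consists of the background columns and the column $(a,\ldots,a)$. We will show that this state is not active. The social cost of its outcome is then at least $na$. On the other hand, giving all players a good with column $(a,\ldots,a)$ has social cost at most $1+n(\kappa_0-a)=1+n^2\lambda$. The theorem follows by the choice of $a$ and $\lambda$.

Suppose toward a contradiction that the initial state is active, so that $\Psi^*\le n^2+n$. Fix an active state $(D,(T_i,b_i)_{i\in N})$ of weight $\Psi^*$. By the choice of $R$,
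\begin{equation}\label{eq:room}
b_i\le\kappa_{|T_i|}+\lambda/2\qquad\text{for all }i.
\end{equation}

\paragraph{A large group that shares a good.} Suppose that $k\ge1$ goods are built in this state. The payments sum to $k$ and each is less than $1/\sqrt n$. Hence more than $k\sqrt n$ players are served, and there is a set $K$ of more than $\sqrt n$ served players who have the same best good. Let $c$ be its column and let $T=\supp(c)$. By Lemma \ref{lem:tight} with $\theta=0$ and item \ref{it:payment} of Proposition \ref{prop:prices}, every $i\in K$ satisfies
\begin{equation}\label{eq:cheap}
T_i=T\qquad\text{and}\qquad P_i(c^{-i},D^{-i})\le p_i\le c_i\le b_i .
\end{equation}

\paragraph{Adding private copies.} Let $J$ be one of the numbers $J_t$. For $i\in K$, let $c^{(i)}$ be the column obtained from $c$ by setting coordinate $i$ to $b_i+J$. Add the columns $c^{(i)}$, $i\in K$, to $D$, and increase $b_i$ by $J$ for every $i\in K$. Keep all the sets $T_i$. The result is a state: the bounds on the new numbers $b_i+J$ hold by (\ref{eq:room}), and the background columns do not change. Its weight is at most $\Psi^*+\theta$, where $\theta=n(R+1)J\le\frac18$. Below, $b_i$ always denotes the original number.

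Every new column is positive in all coordinates of $K$. Thus for each $i\in K$ the set $D^{-i}$ has not changed. Since $(c^{(i)})^{-i}=c^{-i}$, item \ref{it:utility} of Proposition \ref{prop:prices} and (\ref{eq:cheap}) show that the utility of each $i\in K$ in the new state is at least
\[
b_i+J-P_i(c^{-i},D^{-i})-\gamma\;\ge\;J-\gamma\;>\;0 .
\]
So the new state is active, and Lemma \ref{lem:tight} applies to it. Let $W\supseteq K$ be the set of players who are served in the new state, and let $p'_j$ be their payments. We have:
\begin{itemize}
\item $p'_j\ge b_j-\theta-2\gamma$ for every $j\in W$, by the lemma.
\item $p'_j\le b_j$ for every $j\in W\setminus K$, by the lemma.
\item $p'_i\le b_i+\gamma$ for every $i\in K$. Indeed, by the lemma the value of player $i$ is at most $b_i+J$, and his utility is at least $J-\gamma$.
\item $p'_i\le b_i-J+\gamma$ for at least one $i\in K$. To see this, note that the total payment is at most $n\kappa_0<\sqrt n<|K|$. Hence fewer than $|K|$ goods are built, and two members of $K$ have the same best good. By the lemma its column has support $T$. A column with support $T$ has at most one coordinate $i\in K$ that exceeds $b_i$. So one of the two players has value at most $b_i$, while his utility is at least $J-\gamma$.
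\end{itemize}
Summing these bounds and using $J\ge2n\gamma$,
\[
\frac J2\;\le\;J-n\gamma\;\le\;\sum_{j\in W}b_j-\sum_{j\in W}p'_j\;\le\;n(\theta+2\gamma)\;\le\;\Lambda J\;<\;1 .
\]

\paragraph{The contradiction.} By budget balance, $\sum_{j\in W}p'_j$ is an integer. We have thus shown that for every $t\in\{0,\ldots,2^n\}$ there is a set $W_t\subseteq N$ such that the fractional part of $\sum_{j\in W_t}b_j$ lies in $[J_t/2,\Lambda J_t]$. These $2^n+1$ intervals are pairwise disjoint, so the sets $W_t$ are distinct. But $N$ has only $2^n$ subsets.
\end{proof}

\subsection{Proof of Lemma \ref{lem:tight}}\label{sub:tight}

A served player can restrict his set of partners and lower his value to about his payment, and he will still be served. The bundles and payments of the other players may change arbitrarily, but the state remains active.

\begin{claim}\label{claim:move}
Suppose that in some state player $j$ is served and his best good has column $c$. Let $A=\supp(c)$ and $b=P_j(c^{-j},D^{-j})+2\gamma$. If $b\le\kappa_{|A|-1}$, then there is an active state in which $(T_j,b_j)$ is replaced by $(A,b)$ and all other pairs $(T_i,b_i)$ are unchanged.
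\end{claim}
\begin{proof}
Let $\tilde c$ be obtained from $c$ by setting coordinate $j$ to $b$. Let $\tilde D$ consist of $D^{-j}$, the column $\tilde c$, and all background columns with respect to the new sets. The columns of $D^{-j}$ satisfy the first requirement of a state, since it does not involve player $j$. The column $\tilde c$ satisfies (a) for player $j$, and it satisfies the same condition as $c$ for every other player in $A$. So we have a state.

Whether a column whose $j$'th coordinate is $0$ is a background column does not depend on $T_j$. Hence $\tilde D^{-j}=D^{-j}$. Also $\tilde c^{-j}=c^{-j}$. By item \ref{it:utility} of Proposition \ref{prop:prices}, the utility of player $j$ in the new state is at least $b-P_j(c^{-j},D^{-j})-\gamma=\gamma>0$.
\end{proof}

\begin{proof}(of Lemma \ref{lem:tight})
Let $A$ and $b$ be as in Claim \ref{claim:move}. By item \ref{it:payment} of Proposition \ref{prop:prices} and IR, $b\le p_j+2\gamma\le c_j+2\gamma$.

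Suppose that $A\subsetneq T_j$. Then $b\le\kappa_{|A|}+2\gamma\le\kappa_{|A|-1}$, so the claim applies. The contribution of player $j$ to the weight was at least $|A|+1$, and it becomes at most $|A|+\kappa_0+2\gamma R$. The weight therefore drops by at least $1-\frac1{\sqrt2}-\frac18>\frac18\ge\theta$. This contradicts the definition of $\Psi^*$.

Hence $A=T_j$, and so $p_j\le c_j\le b_j$. If $p_j<b_j-\theta-2\gamma$, then $b<b_j-\theta$. The claim applies again and the weight drops by more than $\theta$, a contradiction.
\end{proof}

\section{Groupstrategyproof Mechanisms}

In this section we make no assumption on the total payment.

\begin{theorem}\label{thm:pairs}
For every $n\ge2$ and $0<\varepsilon<1$ there is a distribution over unit demand profiles for the unit cost problem with $m=(n/\varepsilon)^{O(n^2)}$ goods such that:
\begin{enumerate}
\item $\pi(OPT)\le1+\varepsilon$ in every profile in the support.
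\item The expected social cost of every deterministic pairwise strategyproof mechanism is at least $(1-\varepsilon)n$.
\end{enumerate}
\end{theorem}

By averaging, every distribution over such mechanisms has a ratio of at least $\frac{1-\varepsilon}{1+\varepsilon}\,n$ on some profile in the support. The Sequential Mechanism is weakly groupstrategyproof and has ratio $n$ for every subadditive cost function \cite[Section 7]{DO17}, so the bound is tight.

\subsection*{A Problem with Two Players}

Let $\delta=1/\lceil2n^2/\varepsilon\rceil$, $K=n^2/\delta$ and $\eta=\delta/K$. Define the \emph{levels}
\[
\nu_0=n,\qquad\nu_a=n+\delta+a\eta\quad(1\le a\le K).
\]
The first step has size $\delta+\eta$, all later steps have size $\eta$, and $\nu_K=n+2\delta$.

Let $Q$ be a finite set of \emph{points} and let $\bot$ be an additional symbol. A \emph{type} is a function $x:Q\cup\{\bot\}\to\{0,\nu_0,\ldots,\nu_K\}$ with $x(\bot)=0$. We write $x[g\to a]$ for the type obtained from $x$ by setting the value of the point $g$ to $\nu_a$. To \emph{erase} a point is to set its value to $0$.

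\begin{definition}[pair mechanism]\label{def:pair}
A \emph{pair mechanism} consists of prices $P_1(g;y),P_2(g;x)\in[0,\infty]$ and choices $o_1(x,y),o_2(x,y)\in Q\cup\{\bot\}$, for all $g\in Q\cup\{\bot\}$ and all types $x,y$. Writing $o_i=o_i(x,y)$ and $o_i'=o_i(x',y')$, we require for all types $x,y,x',y'$:
\begin{enumerate}
\item $o_1$ maximizes $x(g)-P_1(g;y)$, and $o_2$ maximizes $y(g)-P_2(g;x)$.
\item $P_1(o_1;y)\le n^2$ and $P_2(o_2;x)\le n^2$.
\item The following two inequalities do not both hold:
\[
x(o_1')-P_1(o_1';y')>x(o_1)-P_1(o_1;y),\qquad y(o_2')-P_2(o_2';x')>y(o_2)-P_2(o_2;x).
\]
\end{enumerate}
\end{definition}

We now define a random instance. It uses the parameters
\[
L=K^2+2,\quad\theta=\frac\varepsilon{n^2K^2},\quad\alpha=\frac\theta{4L^2},\quad R=\left\lceil\frac{32L}{\theta\alpha^2}\right\rceil,\quad s_0=\left\lceil\frac{32(K+1)R}{\theta\alpha^2}\right\rceil,
\]
and $|Q|=2(K+1)(s_0+R)+1$. Note that $|Q|$ is polynomial in $n/\varepsilon$.

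Choose $\tau\in\{1,\ldots,R\}$ uniformly at random, and let $s=s_0+\tau$ and $r=(K+1)\tau$. Choose uniformly at random a point $g^*$ and pairwise disjoint sets $X_0,\ldots,X_K,Y_0,\ldots,Y_K\subseteq Q\setminus\{g^*\}$, each of size $s$. Let $x^\circ$ equal $\nu_a$ on $X_a$ for every $a$, and $0$ elsewhere. Define $y^\circ$ in the same way from the sets $Y_b$. The instance is
\[
x=x^\circ[g^*\to0],\qquad y=y^\circ[g^*\to0].
\]
Thus $g^*$ is the only point that both players like, and its value to each of them is within $2\delta$ of the maximum.

\begin{lemma}\label{lem:pair}
For every pair mechanism, $\Pr[o_1(x,y)=o_2(x,y)=g^*]\le\varepsilon/n^2$.
\end{lemma}

The proof is in Subsection \ref{sub:pair}. We first use the lemma to prove the theorem.

\medskip
\begin{proof}(of Theorem \ref{thm:pairs})
Let $E$ be the set of unordered pairs of players. The goods are the tuples $t\in Q^E$, so $m=|Q|^{\binom n2}$. For each $e=\{i,k\}$ with $i<k$, independently draw an instance $(x,y,g^*)$ as above, and set $\varphi_{i,e}=x$, $\varphi_{k,e}=y$ and $g^e=g^*$. The value of player $i$ for the good $t$ is
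\[
v_i(t)=\sum_{e\ni i}\varphi_{i,e}(t_e).
\]
We have $v_i(M)=(n-1)\nu_K$. Giving all players the good $(g^e)_{e\in E}$ has social cost $1+n(n-1)\cdot2\delta\le1+\varepsilon$. This proves the first part.

Fix a pairwise strategyproof mechanism. Consider one pair, say $e=\{1,2\}$, and fix the draws of all other pairs. The valuations of players $3,\ldots,n$ are now fixed. Each type $x$ defines a valuation $v_1^x(t)=x(t_e)+\psi(t)$ for player $1$, where $\psi$ is a fixed function with values in $[0,Z]$ and $Z=(n-2)\nu_K$. Each type $y$ similarly defines a valuation $v_2^y$. We extract a pair mechanism, describing only the part of player $1$.

Say that a bundle $S_1$ with payment $p_1$ \emph{offers} the point $t_e$ at price $p_1+Z-\psi(t)$ for every $t\in S_1$, and offers $\bot$ at price $p_1+Z$. These prices are nonnegative by NPT. The utility of $v_1^x$ from $(S_1,p_1)$ equals $Z$ plus the maximum, over these offers, of the value under $x$ minus the price. Let $P_1(g;y)$ be the lowest price at which $g$ is offered to player $1$ in any profile $(v_1^{x'},v_2^y)$, or $\infty$ if it is never offered. Let $o_1(x,y)$ be the $e$'th coordinate of his best good in the profile $(v_1^x,v_2^y)$, or $\bot$ if his bundle is empty.

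The offer that corresponds to $o_1(x,y)$ attains the maximum above. By strategyproofness, no offer that player $1$ can obtain by another report is better for him. Hence the price of this offer is exactly $P_1(o_1;y)$, the first requirement of Definition \ref{def:pair} holds, and his utility is $Z+x(o_1)-P_1(o_1;y)$. By IR, $P_1(o_1;y)\le Z+\nu_K\le n^2$, which is the second requirement. If the two players report $(v_1^{x'},v_2^{y'})$, then the true utility of player $1$ is at least $Z+x(o_1')-P_1(o_1';y')$, and similarly for player $2$. So the third requirement follows from pairwise strategyproofness.

The draw of $e$ is independent of this pair mechanism, so Lemma \ref{lem:pair} applies. By a union bound, with probability at least $1-\varepsilon$ there is no pair $e$ both of whose members have a best good with $e$'th coordinate $g^e$. In this event the social cost is at least $n$:
\begin{itemize}
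\item If some bundle is empty, its owner loses a value of $(n-1)\nu_K\ge n$.
\item If the members of a pair $e$ have the same best good $t$, then $t_e\ne g^e$. One of them, say $i$, has $\varphi_{i,e}(t_e)=0$ and loses at least $\nu_K\ge n$.
\item Otherwise the $n$ best goods are distinct, and the cost is at least $n$.
\end{itemize}
This proves the second part.
\end{proof}

\subsection{Proof of Lemma \ref{lem:pair}}\label{sub:pair}

Suppose that both players choose $g^*$. If each of them can lower the price of the other by overstating his value for $g^*$, then they both do so. Otherwise they exchange favors: each pretends to like one point that the other prefers to $g^*$. The levels are used to make sure that a player does not receive the point that he only pretends to like.

For $p\in[0,\infty]$, let $\rnd p$ be $\min\{p,n^2+\eta\}$ rounded down to a multiple of $\eta$. Since $n^2=K^2\eta$, it takes at most $L$ values. We always have $\rnd p\le p$, and if $\rnd p\le n^2$ then $p<\rnd p+\eta$.

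For a point $g$, a level index $b$, a type $z$ and an integer $k\ge0$, let
\[
f(g,b;z,k)=\min_{z'}\;\rnd{P_1(g;z')},
\]
where $z'$ ranges over all types obtained from $z$ by erasing at most $k$ points and then setting the value of $g$ to $\nu_b$. This number does not depend on $z(g)$. Define $h(g,a;z,k)$ in the same way using $P_2$. Let
\[
f_b=f(g^*,b;y^\circ,r),\qquad h_a=h(g^*,a;x^\circ,r).
\]
The next claim says that the prices of $g^*$ are typical, so other points can take its place.

\begin{claim}\label{claim:favors}
Fix $a,b\in\{0,\ldots,K-1\}$. With probability at least $1-\theta$ there are points $g_1\in X_{a+1}$ and $g_2\in Y_{b+1}$, and types $x'$ and $y'$, such that:
\begin{enumerate}
\item $x'(g_1)=\nu_{a+1}$, $x'(g_2)=\nu_a$, and $x'(g)\le x(g)$ for all $g\ne g_2$.
\item $y'(g_2)=\nu_{b+1}$, $y'(g_1)=\nu_b$, and $y'(g)\le y(g)$ for all $g\ne g_1$.
\item $\rnd{P_1(g_1;y')}=f_b$ and $P_1(g_2;y')\ge f_{b+1}$.
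\item $\rnd{P_2(g_2;x')}=h_a$ and $P_2(g_1;x')\ge h_{a+1}$.
\end{enumerate}
\end{claim}

\begin{proof}(of Lemma \ref{lem:pair})
With probability at least $1-K^2\theta=1-\varepsilon/n^2$, the conclusion of Claim \ref{claim:favors} holds for all $a$ and $b$. Assume this, and suppose that both players choose $g^*$. We find types $x',y'$ that violate the third requirement of Definition \ref{def:pair}.

By definition, $f_0\le P_1(g^*;y)\le n^2$ and $h_0\le P_2(g^*;x)\le n^2$. So the truthful utilities are at most $\nu_0-f_0$ and $\nu_0-h_0$, respectively.

\paragraph{Case 1: $f_1<f_0$ and $h_1<h_0$.} Let $y'$ attain the minimum in the definition of $f_1$, and let $x'$ attain the minimum in the definition of $h_1$. Then $P_1(g^*;y')<f_1+\eta\le f_0$. If $o_1'=g^*$, the true utility of player $1$ exceeds $\nu_0-f_0$. Otherwise $x(o_1')\ge x'(o_1')$, so his true utility is at least
\[
x'(o_1')-P_1(o_1';y')\;\ge\;\nu_1-P_1(g^*;y')\;>\;\nu_0-f_0 .
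\]
The same argument applies to player $2$, so both players gain.

\paragraph{Case 2: $f_1\ge f_0$ or $h_1\ge h_0$.} By symmetry assume that $h_1\ge h_0$. Let $b\in\{0,\ldots,K-1\}$ be the smallest index with $f_{b+1}\ge f_b-\delta$. It exists, since otherwise $f_K<f_0-K\delta\le0$. By its minimality, $f_b\le f_0\le n^2$. Take $g_1,g_2,x',y'$ from Claim \ref{claim:favors} with this $b$ and with $a=0$. For player $1$,
\[
x'(g_1)-P_1(g_1;y')\;>\;\nu_1-f_b-\eta\;=\;\nu_0+\delta-f_b\;\ge\;\nu_0-f_{b+1}\;\ge\;x'(g_2)-P_1(g_2;y').
\]
Hence $o_1'\ne g_2$, and so $x(o_1')\ge x'(o_1')$. His true utility therefore exceeds $\nu_0+\delta-f_b>\nu_0-f_0$. For player $2$,
\[
y'(g_2)-P_2(g_2;x')\;>\;\nu_{b+1}-h_0-\eta\;\ge\;\nu_b-h_0\;\ge\;\nu_b-h_1\;\ge\;y'(g_1)-P_2(g_1;x').
\]
Hence $o_2'\ne g_1$, and his true utility exceeds $\nu_b-h_0\ge\nu_0-h_0$. Again both players gain.
\end{proof}

It remains to prove the claim.

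\medskip
\begin{proof}(of Claim \ref{claim:favors})
Let $x^+=x^\circ[g^*\to a+1]$ and $y^+=y^\circ[g^*\to b+1]$.

\paragraph{Twins.} For $g\in X_{a+1}\cup\{g^*\}$, define the \emph{signature} of $g$ to be the pair
\[
\big(f(g,b;y^\circ,r),\;h(g,a+1;x^+,r)\big).
\]
The signature of $g^*$ is $(f_b,h_{a+1})$. Call $g_1\in X_{a+1}$ a \emph{twin} if it has the same signature.

Condition on $\tau$, $y^\circ$ and $x^+$. This determines the set $X_{a+1}\cup\{g^*\}$ and all the signatures, and $g^*$ is uniform in this set. There are at most $L^2$ signatures. So the probability that fewer than $\alpha(s+1)$ points have the signature of $g^*$ is at most $L^2\alpha=\theta/4$. Otherwise $X_{a+1}$ contains at least $\alpha(s+1)-1\ge\alpha s/2$ twins.

Symmetrically, call $g_2\in Y_{b+1}$ a twin if $h(g_2,a;x^\circ,r)=h_a$ and $f(g_2,b+1;y^+,r)=f_{b+1}$. We conclude that with probability at least $1-\theta/2$, at least an $\alpha^2/4$ fraction of the pairs in $X_{a+1}\times Y_{b+1}$ consist of two twins.

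\paragraph{Bad pairs.} For each $g_1\in X_{a+1}$, fix a type that attains the minimum in $f(g_1,b;y^\circ,r)$. Let $F(g_1)$ be the set of points of positive value under $y^\circ$ that it erases, so $|F(g_1)|\le r$. Similarly, for each $g_2\in Y_{b+1}$, fix a type that attains $h(g_2,a;x^\circ,r)$, with erased set $H(g_2)$. The pair $(g_1,g_2)$ is \emph{bad} if one of the following holds:
\begin{enumerate}
\item[(i)] $g_2\in F(g_1)$.
\item[(ii)] $g_1\in H(g_2)$.
\item[(iii)] $f(g_2,b+1;\,y^+[g_1\to b],\,r+1)<f(g_2,b+1;\,y^+,\,r)$.
\item[(iv)] $h(g_1,a+1;\,x^+[g_2\to a],\,r+1)<h(g_1,a+1;\,x^+,\,r)$.
\end{enumerate}
Draw the instance, and then draw $(g_1,g_2)$ uniformly from $X_{a+1}\times Y_{b+1}$. Each of (i) and (ii) has probability at most $(K+1)R/s_0\le\theta\alpha^2/32$.

For (iii), let $z$ be $y^+$ with $g_2$ erased. We may replace $y^+$ by $z$ in (iii). Given $\tau$, the type $z$ has exactly $s_0+\tau$ points at each level, and $g_1,g_2$ are distinct points of value $0$ under $z$. By symmetry, all such triples $(z,g_1,g_2)$ are equally likely.

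We can therefore generate the triple as follows. Choose $g_2$ at random. Choose a random type $z_1$ with $s_0+1$ points at each level and with $z_1(g_2)=0$. For $j=1,\ldots,R$, obtain $z_{j+1}$ from $z_j$ by adding to each of the $K+1$ levels a new random point other than $g_2$. Finally choose $\tau$ independently, let $z=z_\tau$, and let $g_1$ be the point that is added to level $b$ in step $\tau$.

Let $\phi_j=f(g_2,b+1;z_j,(K+1)j)$. An added point can always be erased, so $\phi_1\ge\phi_2\ge\cdots\ge\phi_{R+1}$. For the same reason,
\[
\phi_{\tau+1}\;\le\;f(g_2,b+1;\,z_\tau[g_1\to b],\,r+1).
\]
Thus (iii) implies $\phi_{\tau+1}<\phi_\tau$. The sequence takes at most $L$ values, so this has probability at most $L/R\le\theta\alpha^2/32$. The same bound holds for (iv).

The expected fraction of bad pairs is therefore at most $\theta\alpha^2/8$. By Markov's inequality, with probability at least $1-\theta/2$ the fraction is less than $\alpha^2/4$.

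\paragraph{The misreports.} With probability at least $1-\theta$, there is a pair $(g_1,g_2)$ of twins that is not bad. Let $y'$ be the type that we fixed for $g_1$, and let $x'$ be the type that we fixed for $g_2$. Items 1 and 2 of the claim hold because (i) and (ii) fail. Since $g_1$ is a twin, $\rnd{P_1(g_1;y')}=f(g_1,b;y^\circ,r)=f_b$.

The type $y'$ is obtained from $y^+[g_1\to b]$ by erasing the at most $r+1$ points of $F(g_1)\cup\{g^*\}$, and $y'(g_2)=\nu_{b+1}$. Since (iii) fails and $g_2$ is a twin,
\[
P_1(g_2;y')\;\ge\;f(g_2,b+1;\,y^+[g_1\to b],\,r+1)\;\ge\;f(g_2,b+1;\,y^+,\,r)\;=\;f_{b+1}.
\]
This proves item 3. Item 4 is symmetric.
\end{proof}

\appendix

\section{Missing Proofs}

\subsection{Proof of Claim \ref{claim:GR}}\label{app:GR}

Let $m_0=\ell$. For $k=1,\ldots,\ell$, let $m_k$ be the number given by Theorem \ref{thm:GR} for $r$ colors, colored partitions with $k$ parts, and a homogeneous partition with $m_{k-1}$ parts. Set $m=m_\ell$, and start from the partition into $m$ singletons.

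For $k=\ell,\ell-1,\ldots,1$, regard the $m_k$ parts of the current partition as elements and apply Theorem \ref{thm:GR}. This gives a coarsening with $m_{k-1}$ parts, all of whose coarsenings into $k$ parts have the same color. Later steps preserve this property, since a coarsening of a coarsening is a coarsening. The final partition has $\ell$ parts and is as required. \hspace*{\fill}$\Box$

\end{document}
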